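\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Pulse-timing symmetry breaking for any number of pulses in an excitable laser with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excitable laser with delayed feedback can hold several pulses in its feedback loop, at equal or unequal distances. The transition between the two is known from experiments and numerical continuation. We prove that it occurs in the Yamada equations with slow carriers, for every number $n\ge2$ of pulses. At long delays, equidistant pulses are unstable exactly when the gain recovers faster than the absorber. When the two rates are close, we find all patterns of well-separated pulses, their thresholds and their numbers of unstable Floquet multipliers. Among them, the only stable non-equidistant pattern is a single cluster. We also show why the instability sets in next to a $1\!:\!n$ resonance.
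\end{abstract}
\maketitle

\paragraph*{Introduction}

Delayed feedback turns an excitable system into a source of pulse trains, since each pulse returns after the delay $\tau$ and triggers its successor. This has been seen in lasers and optoelectronic resonators \cite{Garbin,Romeira} and in living cells \cite{Wedgwood}. Several pulses can circulate together, and their long-term arrangement decides what such a loop can store.

In a micropillar laser with saturable absorber, each pulse changes the response time of the next one through the carriers, and this can equalize their distances \cite{Equal}. Terrien \emph{et al.} \cite{Source} discovered that the distances can also settle at unequal values. They observed this for two and three pulses, and they computed stability regions in the Yamada model for up to eight. In their computations the equidistant train loses stability by period doubling for $n=2$, and very near a $1\!:\!n$ resonance for $n=3,4,5$. They found the effect only when the gain recovers faster than the absorber. Later work mapped the resonance tongues \cite{Tongues} and traced pulse pairs in a prototype equation to homoclinic bifurcations \cite{Giraldo}. These analyses are numerical. To our knowledge there is no proof that the laser model has a stable non-equidistant train, and no description of the possible patterns for general $n$.

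Here we provide both for sufficiently slow carriers. We first reduce the existence and Floquet stability of pulse trains in the full delay equations to a finite-dimensional problem (Theorem~\ref{th:red}). We then prove the criterion on the recovery rates at long delays, and obtain stable pulse pairs over an explicit range of their ratio (Theorem~\ref{th:long}). For nearly equal rates we determine the bifurcation diagram of well-separated pulses for every $n$, in closed form (Theorem~\ref{th:diagram}). Finally, we identify the resonance and the small detuning from it (Theorem~\ref{th:res}).

\paragraph*{Model equations}

The gain $G$, absorption $Q$ and intensity $I$ obey \cite{Yamada,KW,Source}
\begin{equation}\label{eq:model}
\dot G=\gamma_G(A-G-GI),\qquad \dot Q=\gamma_Q(B-Q-sQI),\qquad \dot I=(G-Q-1)I+\kappa I(t-\tau).
\end{equation}
All parameters are positive and $\kappa<1$. We set $\eps=\gamma_G$, $q=\gamma_Q/\gamma_G$, $\sigma=sq$, $J=\eps I$ and
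\[
x=(G,Q),\qquad \bar x=(A,B),\qquad \Gamma=\diag(1,q),\qquad S=\diag(1,\sigma),\qquad N(x)=G-Q-1 .
\]
A function of period $T=\tau+\rho$ solves \eqref{eq:model} exactly when it solves the profile equation \cite{Yanchuk,Ruschel}
\begin{equation}\label{eq:profile}
\dot x=\eps\Gamma(\bar x-x)-JSx,\qquad \dot J=N(x)J+\kappa J(t+\rho).
\end{equation}
We call $\rho$ the latency. For $\eps=0$, a pulse that meets the carriers $x$ and emits the energy $u$ leaves them at $e^{-Su}x$. Define
\[
m(u)=\Bigl(1-e^{-u},\,-\frac{1-e^{-\sigma u}}{\sigma}\Bigr),\qquad F_x(u)=x\cdot m(u)-u,\qquad f_x(u)=F_x(u)+\kappa u .
\]
Then $N(e^{-Su}x)=F_x'(u)$, so the emitted energy $\phi(t)=\int_{-\infty}^tJ$ satisfies the scalar equation
\begin{equation}\label{eq:front}
\dot\phi=F_x(\phi)+\kappa\phi(t+\rho).
\end{equation}

Suppose that $G,Q>0$, that (i) $f_x'(0)=N(x)+\kappa<0$, and that (ii) $f_x(u)>0$ for some $u>0$. Since $f_x''$ has at most one zero and $f_x'(\infty)<0$, the function $f_x'$ first increases and then decreases, which forces $\sigma>1$. Hence $f_x'$ has two zeros $u_1<u_2$, and $f_x$ has three simple zeros $0<u_0<U$. We call $x$ \emph{regenerative} if, in addition, (iii) $F_x+\kappa U>0$ on $[0,U)$. These conditions are open. The carriers after the pulse are $x^+=e^{-SU}x$, and they satisfy $f_{x^+}(u)=f_x(U+u)$.

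For example, take $A=B=2$ and $\kappa=0.2$ as in \cite{Source}, with $\sigma=10$. Then $f_{\bar x}'(0)=-0.8$, $f_{\bar x}>0$ on $[0.5,1.5]$, and $f_{\bar x}\ge-0.2$ on $[0,0.5]$. Since $F_{\bar x}(u)+\kappa U=f_{\bar x}(u)+\kappa(U-u)$, the state $\bar x$ is regenerative.

\paragraph*{Single pulses}

Let $\mathcal C$ be the space of continuous functions on $\mathbb R$ with finite limits at $\pm\infty$.

\begin{lemma}\label{lem:front}
Let $x$ be regenerative, and write $F=F_x$, $f=f_x$.

(a) There is exactly one $\rho=\rho(x)>0$ for which \eqref{eq:front} has an increasing solution $\phi$ from $0$ to $U$. This solution is unique up to translation, and the pulse $p=\dot\phi$ is positive and decays exponentially. Moreover,
\begin{equation}\label{eq:bounds}
\frac{u_0}{\kappa U}\le\rho\le\int_0^{\hat u}\frac{du}{F(u)+\kappa\hat u},
\end{equation}
where $\hat u\in(0,U)$ is any value for which the denominator is positive.

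(b) On $\mathcal C$ define $(\mathcal Rw)(t)=\int_{-\infty}^t\exp\bigl(\int_r^tF'(\phi)\bigr)w(r)\,dr$ and $Kv=\kappa\mathcal R[v(\cdot+\rho)]$. The spectrum of $K$ consists of the algebraically simple eigenvalue $1$, with eigenfunction $p$, and a compact subset of the open unit disc.

(c) There is a linear functional $\av{\cdot}$ on $\mathcal C$, positive on positive functions, such that
\begin{equation}\label{eq:solv}
\av{\kappa p(\cdot+\rho)}=1,\qquad \av{\dot v-F'(\phi)v-\kappa v(\cdot+\rho)}=0\quad\text{whenever }v,\dot v\in\mathcal C .
\end{equation}
The latency is smooth in $x$, and $\nabla\rho=-\av{m(\phi)}=(-\alpha_G,\alpha_Q)$ with $\alpha_G,\alpha_Q>0$.
\end{lemma}

\begin{proof}
We use Theorem 2.1 of Mallet-Paret \cite{MP}, which applies because $\kappa>0$ and $f$ is bistable with simple zeros. It gives a unique $c$ for which $-c\Phi'(t)=F(\Phi(t))+\kappa\Phi(t+1)$ has a nondecreasing solution from $0$ to $U$. If $c\ne0$, this solution is unique up to translation and $\Phi'>0$.

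For large $t$, the function $w=U-\Phi$ satisfies $cw'\ge(|F'(U)|-\kappa-o(1))w$, where $|F'(U)|>\kappa$. Thus $c\ge0$ would force $\Phi=U$ for large $t$. For $c>0$ this contradicts $\Phi'>0$, and for $c=0$ condition (iii) would give $\Phi\equiv U$. Hence $c<0$, and we take $\rho=-1/c$ and $\phi(t)=\Phi(t/\rho)$.

Integrate $\dot\phi-\kappa[\phi(t+\rho)-\phi]=f(\phi)$ up to the time at which $\phi=u_0$. This gives $u_0\le\kappa\rho U$. During the time $\rho$ before $\phi$ reaches $\hat u$ we have $\dot\phi\ge F(\phi)+\kappa\hat u$, which gives the upper bound in \eqref{eq:bounds}.

The operator $K$ is positive and $Kp=p$. Since $F'(0),F'(U)<-\kappa$, there is a compact interval $I_0$ outside which $K1$ is at most a constant smaller than one. Taking suprema gives a comparison principle: if $w\le0$ on $I_0$ and $w\le Kw$ outside $I_0$, then $w\le0$ everywhere. For small $\nu>0$ and large $I_0$ we also have $Ke^{-\nu|t|}\le e^{-\nu|t|}$ outside $I_0$. The choice $w=p-Ce^{-\nu|t|}$ then proves exponential decay.

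Changing $F'(\phi)$ on a compact set turns $K$ into a strict contraction and alters it by a compact operator. So for (b) it suffices to examine eigenvalues. Let $Kv=\mu v$ with $|\mu|\ge1$, and put $C=\max_{I_0}|v|/p$. By comparison $|v|\le Cp$ everywhere, with equality at some $t_0$. All inequalities in $|v|\le|Kv|\le K|v|\le Cp$ are then equalities at $t_0$. Hence $v$ is a constant multiple of $p$ on $(-\infty,t_0+\rho]$, and by repetition on $\mathbb R$. If $Kw=w+p$ had a real solution, we could subtract a multiple of $p$ so that $\max_{I_0}w=0$. Comparison would give $w\le0$ and so $Kw\le0$, whereas $Kw=p>0$ where $w=0$. This proves (b).

It follows that $K^kv\to\ell(v)p$, where $\ell$ is a nonnegative measure on $[-\infty,\infty]$. It has mass on $\mathbb R$, because $\ell(p)=1$. The functional $\av w=\ell(\mathcal Rw)$ is therefore positive and satisfies \eqref{eq:solv}.

After time is rescaled by $\rho$, Eq.~\eqref{eq:front} is smooth in $(\phi,\rho,x)$. By (b) and $\av p>0$, the implicit function theorem continues $(\phi,\rho)$ in $x$ with $\phi(0)$ fixed. The continued $\dot\phi$ belongs to the dominant eigenvalue of the perturbed $K$, so it has one sign and $\phi$ is the solution of (a). Differentiating \eqref{eq:front} in $x$ and applying \eqref{eq:solv} gives $\nabla\rho$.
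\end{proof}

So depleted gain delays a pulse, and a bleached absorber advances it. To compare the two effects, evaluate everything at $x=\bar x$ and put
\[
\Delta=(\Delta_G,\Delta_Q)=\bar x-\bar x^+,\qquad a=\alpha_G\Delta_G,\qquad b=\alpha_Q\Delta_Q .
\]

\begin{lemma}\label{lem:ab}
If $\bar x$ is regenerative, then $a>b>0$.
\end{lemma}

\begin{proof}
The choices $v=1$ and $v=\phi$ in \eqref{eq:solv} give
\begin{equation}\label{eq:ident}
\av{f'(\phi)}=0,\qquad \av{f(\phi)}=\av{\phi f'(\phi)} .
\end{equation}
Since $\Delta\cdot m(u)=f(u)-f(U+u)$, we obtain
\[
a-b=\av{\Delta\cdot m(\phi)}=\av{(\phi-u_1)f'(\phi)-f(U+\phi)} .
\]
For $0<u\le u_2$ we have $(u-u_1)f'(u)\ge0$ and $f(U+u)<0$. Beyond $u_2$ the function $f'$ is negative and decreasing, so for $u_2<u<U$ we have $-f(U+u)\ge u|f'(U)|>(u-u_1)|f'(u)|$. The function in the last bracket is therefore positive.
\end{proof}

\paragraph*{Pulse trains}

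Between pulses the carriers recover along the arc $\bar x+e^{-\Gamma t}(x^+-\bar x)$, where $t$ is measured in units of $1/\eps$. A \emph{pattern} of $n$ pulses and length $\Theta$ consists of gaps $d_j>0$ with sum $\Theta$ and regenerative states $x_j$, indexed modulo $n$, such that
\begin{equation}\label{eq:rec}
x_{j+1}=\bar x+e^{-\Gamma d_j}(x_j^+-\bar x)
\end{equation}
and all latencies $\rho(x_j)$ have the same value $\rho_*$. We write $F_j,U_j,\phi_j,p_j,K_j$ for the objects attached to $x_j$, and define the $2\times2$ matrices
\[
M_j(z)=e^{-\Gamma d_j}\Bigl[e^{-SU_j}+\frac{Sx_j^+\,m(U_j)^{\mathsf T}}{F_j'(U_j)+\kappa z}\Bigr].
\]
For $z=1$ the bracket is $\partial x^+/\partial x$. The pattern is \emph{admissible} if $N+\kappa<0$ on the arcs from $x_j^+$ to $x_{j+1}$, and
\begin{equation}\label{eq:amp}
\det[1-zM_n(z)\cdots M_1(z)]\ne0\qquad\text{for }|z|\le1 .
\end{equation}
Then \eqref{eq:rec} determines the $x_j$ as smooth functions of nearby gaps. The \emph{timing matrix} $D$ gives the change of the latencies when the pulses are displaced by $c_1,\dots,c_n$:
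\[
(Dc)_j=\sum_k\frac{\partial\rho(x_j)}{\partial d_k}\,(c_{k+1}-c_k).
\]
It annihilates $\mathbf 1=(1,\dots,1)$.

For pulse centres $t_j$ with $t_{j+n}=t_j+T$, let $J^0(t)=\sum_{j\in\mathbb Z}p_j(t-t_j)$ and $W(t)=\exp(\nu\min_j|t-t_j|)$, with $\nu>0$ small. A family of $T$-periodic solutions of \eqref{eq:profile} \emph{converges to the pattern} if, for suitable centres,
\begin{equation}\label{eq:limit}
\eps\to0,\qquad \eps(t_{j+1}-t_j)\to d_j,\qquad \rho\to\rho_*,
\end{equation}
and $\int_0^TW(|J-J^0|+|\dot J-\dot J^0|)\to0$.

\begin{theorem}\label{th:red}
Consider an admissible pattern.

(a) Suppose that zero is an algebraically simple eigenvalue of $D$. For all small $\eps$ and all $\tau$ with $\eps\tau$ near $\Theta$, Eq.~\eqref{eq:model} has a periodic solution with $I>0$ that converges to the pattern as $\eps\to0$ and $\eps\tau\to\Theta$. For given $T$ it is locally unique up to time shifts.

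(b) Along any family that converges to the pattern, $n$ Floquet multipliers over the time $T$ have the form $\mu=1+\eps\Lambda+o(\eps)$, where $\Lambda$ runs through the eigenvalues of $D$ with multiplicity. All other multipliers eventually satisfy $|\mu|<1$.
\end{theorem}

\begin{proof}
Throughout, $o(1)$ refers to the limit \eqref{eq:limit}, and constants $C$ are uniform in it. Let $x^0$ be the periodic solution of the linear, damped carrier equation with $J=J^0$, and let $\Psi^0=(x^0,J^0)$. By \eqref{eq:rec}, $x^0(t_j+t)\to e^{-S\phi_j(t)}x_j$ locally uniformly, and $x^0$ follows the recovery arcs between the pulses. So there is $\delta_1>\kappa$ with $N(x^0)\le-\delta_1$ outside a union $\mathcal K$ of intervals of fixed length around the centres. We take $\nu$ so small that $2\nu+\kappa e^{2\nu\rho_*}<\delta_1$ and $p_j=O(e^{-3\nu|t|})$.

Cut one period into windows $I_j=(\theta_j,\theta_{j+1})$, where $\theta_j=(t_{j-1}+t_j)/2+o(1/\eps)$. The cuts are kept fixed when the centres are varied. For perturbations $\psi=(\xi,v)$ of $(x,J)$ that are absolutely continuous on each window, use the norm
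\[
\|\psi\|=\sup|\xi|+\int|\dot\xi|+\int W(|v|+|\dot v|).
\]
Extend $\psi$ to the preceding period by $\psi(t-T)=z\psi(t)$. Given a periodic $\Psi=(x,J)$ with $\|\Psi-\Psi^0\|=o(1)$, let $L(z)\psi$ consist of the two functions
\[
\dot\xi+(\eps\Gamma+JS)\xi+vSx,\qquad \dot v-N(x)v-J(\xi_G-\xi_Q)-\kappa v(t+\rho-T)
\]
and the jumps of $\psi$ at $\theta_1,\dots,\theta_n$. The functions are measured in $L^1$, and all intensity components carry the weight $W$.

The operator $L(0)$ describes an initial value problem and is invertible. We have $L(z)=L(0)(1-z\mathcal M)$, where $\mathcal M$ is the compact period map of the variational equation. Thus $L(z)$ is Fredholm of index zero, and for a solution $\Psi$ the Floquet multipliers are the values $1/z$ at which it is singular.

Let $\zeta_j$ be the source term in the intensity equation that equals $\kappa\dot p_j(t-t_j+\rho_*)$ on $I_j$ and vanishes elsewhere. Define the bordered operator
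\[
\mathcal L(z)(\psi,\beta)=\Bigl(L(z)\psi-\sum_j\beta_j\zeta_j,\ \Bigl(\int_{\theta_j}^{t_j}v\Bigr)_{j=1}^n\Bigr),\qquad\beta\in\mathbb C^n .
\]

\emph{Step 1: invertibility.} We claim that eventually $\|\mathcal L(1)^{-1}\|\le C$, and that for each $r>0$ the operator $L(z)$ is eventually invertible on $\{|z|\le1,\ |z-1|\ge r\}$. Otherwise there is a sequence with $\|\psi\|+|\beta|=1$ whose images tend to zero. In the second case we set $\beta=0$ and may assume that $z$ converges.

Multiply the differential inequality for $|v|$ by $W$ and integrate. Since $|\dot W|\le\nu W$ and $|z|\le1$,
\begin{equation}\label{eq:apriori}
\bigl(\delta_1-\nu-\kappa e^{\nu\rho}-o(1)\bigr)\int W|v|\le C\Bigl(\int_{\mathcal K}|v|+\int W|J||\xi|+|\beta|\Bigr)+o(1).
\end{equation}
The damped carrier equation gives $\sup|\xi|\le C\int|v|+o(1)$, and the equations bound the derivatives. So $\|\psi\|$ obeys a bound of the same form as \eqref{eq:apriori}.

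Pass to a subsequence along which $\beta$ converges and, on each window, $\xi(t_j+\cdot)$ converges pointwise and $v(t_j+\cdot)$ converges in $L^1$. This is possible because the variations are bounded and the weight controls the tails. Let $V_j$ be the primitive of the limit of $v$ with $V_j(-\infty)=0$. The limiting carrier equation has the solution $e^{-S\phi_j}(\xi_j-V_jSx_j)$, with a constant $\xi_j\in\mathbb C^2$. The limiting intensity equation, integrated once, is
\begin{equation}\label{eq:V}
\dot V_j=F_j'(\phi_j)V_j+\kappa zV_j(\cdot+\rho_*)+\xi_j\cdot m(\phi_j)+\beta_j\kappa p_j(\cdot+\rho_*).
\end{equation}
Letting $t\to\infty$ gives $V_j(\infty)=-\xi_j\cdot m(U_j)/[F_j'(U_j)+\kappa z]$. Far from the centres $J$ and $v$ have small integrals, so crossing a gap multiplies $\xi$ by $e^{-\Gamma d_j}$. Hence $\xi_{j+1}=M_j(z)\xi_j$ for $j<n$, and $\xi_1=zM_n(z)\xi_n$. By \eqref{eq:amp}, all $\xi_j$ vanish.

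Now \eqref{eq:V} reads $(1-zK_j)V_j=\beta_jp_j$. In the second case, Lemma~\ref{lem:front}(b) gives $V_j=0$. In the first, it gives $\beta_j=0$ and $V_j\propto p_j$, and then $V_j=0$ because $V_j(0)=0$. As $W|J|$ has uniformly small tails, the right side of \eqref{eq:apriori} tends to zero. This contradicts the normalization.

\emph{Step 2: displacing the pulses.} Let $\Psi$ solve \eqref{eq:profile} with a term $\sum\beta_j\zeta_j$, $|\beta|\le C$, added to $\dot J$. The argument for \eqref{eq:apriori}, applied to this equation with the weight $W^2$, bounds $\int W^2(|J|+|\dot J|)$. Hence $J$ and $\dot J$ are $O(W^{-2})$, and near the cuts they are exponentially small in $1/\eps$ even with the weight $W$.

For $c\in\mathbb C^n$ put $\psi_c=-c_j\dot\Psi$ on $I_j$. Up to exponentially small errors, $\psi_c$ solves the linearized equations at $z=1$ with source $-\sum c_j\beta_j\dot\zeta_j$, its integrals in $\mathcal L$ are $-c_jJ(t_j)$, and its only jumps are the carrier jumps
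\[
-\eps(c_{j+1}-c_j)\,\Gamma[\bar x-x(\theta_{j+1})]\quad\text{at }\theta_{j+1}.
\]
Let $(\tilde\psi,\tilde\beta)$ solve the bordered problem at $z=1$ whose only data are the opposite jumps. By Step 1, $(\tilde\psi,\tilde\beta)/\eps$ is bounded, and we pass to the limit as before. We find \eqref{eq:V} with $z=1$, together with
\[
\xi_{j+1}=M_j(1)\xi_j+(c_{j+1}-c_j)\,\Gamma(\bar x-x_{j+1}).
\]
This is the derivative of \eqref{eq:rec} with respect to the gaps. Applying \eqref{eq:solv} to \eqref{eq:V} shows that $\tilde\beta_j/\eps\to\nabla\rho(x_j)\cdot\xi_j$. Therefore
\begin{equation}\label{eq:resp}
\tilde\beta=\eps\,[D+o(1)]\,c .
\end{equation}

\emph{Step 3: existence.} For given $T$, $t_j$ and $\rho$, we solve the forced equation of Step 2 for a periodic $\Psi$ and for $\beta$, under the conditions $\int_{\theta_j}^{t_j}J=\phi_j(0)$. The equations are quadratic, with uniformly bounded second derivative. At $(\Psi^0,0)$ their residual is $o(1)$ by dominated convergence, and their derivative is $\mathcal L(1)$ restricted to functions without jumps. The contraction principle gives a solution that is unique in a ball of fixed radius, lies within $o(1)$ of $(\Psi^0,0)$, and is $C^1$ in $(t_j,\rho)$.

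Its derivative along $\delta t_j=c_j$ is $(\psi_c+\tilde\psi,\tilde\beta)$, up to exponentially small terms. Differentiation in $\rho$ produces the source $\kappa\dot J(\cdot+\rho)=\sum\zeta_j+o(1)$. Hence
\[
\delta\beta=[D+o(1)]\,\eps c-[\mathbf 1+o(1)]\,\delta\rho .
\]
Fix $t_1$. As zero is a simple eigenvalue of $D$, the limiting Jacobian of $\beta$ with respect to $(\eps t_2,\dots,\eps t_n,\rho)$ is invertible. Since also $\beta=o(1)$, the inverse function theorem gives a unique zero of $\beta$ in a fixed neighbourhood of the pattern, whenever $\eps$ and $\eps T-\Theta$ are small. It yields a solution of \eqref{eq:profile} that converges to the pattern. By local uniqueness and compactness, $\rho$ is continuous in $T$. So $\tau=T-\rho$ takes every required value.

On $\mathcal K$ we have $J>0$. At a negative minimum elsewhere, $\dot J\ge(\delta_1-\kappa-o(1))|J|>0$, which is impossible. Thus $J\ge0$, and $\dot J\ge NJ$ gives $J>0$.

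\emph{Step 4: multipliers.} Let $\Psi$ now solve \eqref{eq:profile}. Since $\mathcal L(z)=\mathcal L(1)+O(|z-1|)$, the bordered operator is uniformly invertible on a fixed disc $|z-1|\le r$. Define a holomorphic $n\times n$ matrix $E(z)$ by solving $\mathcal L(z)(\psi,\beta)=(0,(-c_jJ(t_j))_j)$ and setting $\beta=E(z)c$. Up to an invertible diagonal factor this is a Schur complement. So the zeros of $\det E$ are the reciprocal multipliers in the disc, with algebraic multiplicity.

We have $L(z)\psi_c-L(1)\psi_c=(z-1)[\sum c_j\zeta_j+o(|c|)]$. Together with \eqref{eq:resp}, this gives
\begin{equation}\label{eq:E}
E(z)=(z-1)+\eps D+o(\eps+|z-1|).
\end{equation}
By Rouch\'e's theorem, $\det E$ has exactly $n$ zeros in the disc, at $z=1-\eps\Lambda+o(\eps)$. Step 1 excludes all other multipliers with $|\mu|\ge1$.
\end{proof}

We say that an admissible pattern has \emph{index} $k$ if $D$ has a simple zero eigenvalue, $k$ eigenvalues with positive real part and $n-1-k$ with negative real part. For small $\eps$ it then yields a hyperbolic periodic orbit of \eqref{eq:model} with exactly $k$ unstable multipliers. A pattern of index zero is called \emph{stable}. Its orbit is orbitally asymptotically stable \cite{Hale} and persists on an open set of parameters.

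\paragraph*{Bifurcation analysis}

From now on we assume that $\bar x$ is regenerative and that
\begin{equation}\label{eq:H}
B(1-q)\le\delta,\qquad\text{where }\delta=1+B-A-\kappa>0 .
\end{equation}
By \eqref{eq:rec}, every pattern lies in the box $(0,A)\times(0,B)$. On a recovery arc,
\[
N+\kappa=e^{-t}[N(x^+)+\kappa]-\delta(1-e^{-t})+(B-Q^+)(e^{-qt}-e^{-t}).
\]
The first term is negative because $N(x^+)+\kappa=f_x'(U)$. The last is nonpositive for $q\ge1$, and at most $B(1-q)(1-e^{-t})$ for $q<1$. So \eqref{eq:H} ensures $N+\kappa<0$ on all arcs.

If the smallest gap $d_{\min}$ is large, then all $x_j$ are close to $\bar x$, the recursion \eqref{eq:rec} is a contraction, and \eqref{eq:amp} holds. With $q_-=\min(1,q)$ we have $x_{j+1}-\bar x=-e^{-\Gamma d_j}[\Delta+O(e^{-q_-d_{\min}})]$. Taylor expansion of $\rho$ gives
\begin{equation}\label{eq:tail}
\rho(x_{j+1})=\rho(\bar x)+h(d_j)+R_j,\qquad h(d)=ae^{-d}-be^{-qd},
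\end{equation}
\begin{equation}\label{eq:rem}
|R_j|+\sum_k|\partial R_j/\partial d_k|\le Ce^{-q_-(d_j+d_{\min})}.
\end{equation}
The constant is independent of $n$ and locally uniform in the parameters.

Equal large gaps $d$ always form a pattern, with $x_j=x$ and $M_j(1)=M$ independent of $j$. Its timing matrix has the eigenvectors $c_j=e^{ij\vartheta}$, $\vartheta=2\pi k/n$. Linearizing \eqref{eq:rec} gives the eigenvalues
\begin{equation}\label{eq:Lam}
\Lambda_k=(1-e^{-i\vartheta})\sum_{l\ge0}h_{l+1}e^{-il\vartheta},\qquad h_{l+1}=\nabla\rho(x)\cdot M^l\,\Gamma(\bar x-x).
\end{equation}
Here $h_1=h'(d)+O(e^{-2q_-d})$. Using $|\cos l\vartheta-\cos(l+1)\vartheta|\le(2l+1)(1-\cos\vartheta)$, we obtain
\begin{equation}\label{eq:ReLam}
\operatorname{Re}\Lambda_k=(1-\cos\vartheta)\bigl[h_1+(1+2\cos\vartheta)h_2+O(e^{-3q_-d})\bigr].
\end{equation}

\begin{theorem}\label{th:long}
(a) There is a constant $\underline d$, independent of $n$ and bounded as $q\downarrow1$, such that every pattern with $d_{\min}\ge\underline d$ is equidistant. It is stable if $\gamma_G\le\gamma_Q$, and it has index $n-1$ if $\gamma_G>\gamma_Q$.

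(b) Fix $A,B,\kappa,\sigma$ with $\kappa\rho(\bar x)<1$. For almost every $q<1$ that satisfies \eqref{eq:H}, and all large $\Theta$, there is a stable two-pulse pattern with one gap that stays bounded as $\Theta\to\infty$.
\end{theorem}

\begin{proof}
(a) For $q\ge1$ and $d\ge1$, both $h$ and $-h'$ lie between $(a-b)e^{-d}$ and $ae^{-d}$, and $a-b>0$ by Lemma~\ref{lem:ab}. For $q<1$ and large $d$, both $-h$ and $h'$ are positive and comparable to $e^{-qd}$. The index now follows from \eqref{eq:ReLam}.

In any pattern with large gaps, \eqref{eq:tail} and \eqref{eq:rem} show that the gaps differ by at most a constant. The cyclically shifted pattern has the same latency. Comparing the two by the mean value theorem gives $|d_{j+1}-d_j|\le Ce^{-q_-d_{\min}}\max_k|d_{k+1}-d_k|$. So the gaps are equal.

(b) Let $x(d)=\bar x-e^{-\Gamma d}\Delta$, and choose $\rho_1$ with $\rho(\bar x)<\rho_1<1/\kappa$. Let $(d',\infty)\subset(0,\infty)$ be the largest half-line on which $x(d)$ is regenerative with latency below $\rho_1$. We show that $x(d')$ is regenerative.

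Condition (i) holds on the whole arc. If (ii) failed at $d'$, then $u_0/U\to1$ as $d\downarrow d'$, contrary to \eqref{eq:bounds}. If (iii) failed, then $F(u)+\kappa U=0$ at $d'$ for some $u\in(0,U)$. Normalize the fronts by $\phi(0)=u$. From $\dot\phi\le F(\phi)+\kappa U$ and Gronwall's inequality we get $\phi(\rho)\to u$ as $d\downarrow d'$. Then $\dot\phi(0)\to\kappa(u-U)<0$, which is impossible.

Since $x(0)=\bar x^+$ violates (ii), we have $d'>0$ and $\rho(x(d'))=\rho_1$. So $\rho(x(d))-\rho(\bar x)$ is positive at $d'$ and, as $q<1$, negative for large $d$. Its derivative in $q$ at fixed $\sigma$ is positive by Lemma~\ref{lem:front}(c). By Sard's theorem, all its zeros are simple for almost every $q$, and then one of them has negative slope.

Take $d_1$ near this zero and $d_2=\Theta-d_1\to\infty$. Then $x_1\to\bar x$ and $M_2(z)\to0$, so \eqref{eq:amp} holds. Also $\rho(x_2)-\rho(x_1)\to\rho(x(d_1))-\rho(\bar x)$ in $C^1$. The zero therefore persists, and the nontrivial eigenvalue of $D$ tends to the negative slope.
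\end{proof}

In the example $A=B=2$, $\kappa=0.2$, $\sigma=10$, the function $F_{\bar x}+\kappa$ exceeds $0.15$ on $[0,0.3]$, $0.21$ on $[0.3,0.4]$ and $0.25$ on $[0.4,1]$. So \eqref{eq:bounds} with $\hat u=1$ gives $\rho(\bar x)<4.9<1/\kappa$. Stable pairs thus exist for almost every ratio $1<\gamma_G/\gamma_Q\le5/3$, with $s=10/q$.

We now resolve the whole transition for nearly equal rates. Fix $A,B,\kappa,s$ such that $\bar x$ is regenerative for $\sigma=s$. By the example, this includes the values of these four parameters in \cite{Source}. Put
\[
q=1-\eta,\qquad d_0=\frac{\ln(a/b)}{\eta},\qquad Y=\Theta-nd_0 .
\]
Here $d_0$ is the zero of $h$. Lemma~\ref{lem:ab} shows that $d_0\to+\infty$ as $\eta\downarrow0$, so the transition takes place where \eqref{eq:tail} is accurate. Define
\[
y(w)=\frac{w}{e^w-1},\qquad Y_k(w)=n\,y(w)+kw,\qquad Y_S=\inf_{w>0}Y_1(w).
\]

\begin{theorem}\label{th:diagram}
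There is a constant $\underline d$, independent of $\eta$, such that the following holds for every $n\ge2$.

(a) Fix $Y$ different from $n$ and from the infima of $Y_1,\dots,Y_{n-1}$ over $w>0$. For small $\eta>0$, the patterns with $d_{\min}\ge\underline d$ are exactly these:
\begin{itemize}
\item The equidistant pattern. It is stable if $Y<n$ and has index $n-1$ if $Y>n$.
\item One pattern for each $k\in\{1,\dots,n-1\}$, each root $w>0$ of $Y_k(w)=Y$, and each choice of $k$ of the $n$ gaps. As $\eta\to0$, the chosen gaps are $d_0+y(w)+w+o(1)$ and the others are $d_0+y(w)+o(1)$. The index is $k-1$ if $Y_k'(w)>0$, and $k$ if $Y_k'(w)<0$.
\end{itemize}

(b) Fix $Y'>Y_S$. For small $\eta>0$, a stable pattern with one long gap exists for all $Y\ge Y'$.
\end{theorem}

\begin{proof}
Write $d_j=d_0+y_j$, so that $\sum y_j=Y$. We first show that the $y_j$ stay bounded in (a). Suppose that $d_{\min}\le d_0-1$. We have
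\[
h(d_{\min})=ae^{-d_{\min}}\bigl[1-e^{-\eta(d_0-d_{\min})}\bigr].
\]
The bracket is at least $1-\sqrt{b/a}$ if $d_{\min}\le d_0/2$, and at least $\eta/2$ otherwise. In both cases \eqref{eq:rem} gives $|R_j|\le h(d_{\min})/4$ for large $\underline d$ and small $\eta$. Equal latencies then require $h(d_{\max})\ge h(d_{\min})/2$. Since $e^dh(d)$ decreases, $d_{\max}-d_{\min}\le\ln2$. So in all cases $y_j\ge\min(-1,Y/n-\ln2)$, and the fixed sum gives an upper bound.

On any set where the $y_j$ are bounded below, $R_j=O(e^{-2d_0})$. Hence, uniformly and with first derivatives,
\begin{equation}\label{eq:g}
\frac{\rho(x_{j+1})-\rho(\bar x)}{\eta ae^{-d_0}}\longrightarrow g(y_j),\qquad g(y)=-ye^{-y}.
\end{equation}
The function $g$ decreases for $y<1$ and increases for $y>1$, and $g(y)=g(y+w)$ with $w>0$ exactly when $y=y(w)$. The solutions of the limiting equations $g(y_1)=\dots=g(y_n)$, $\sum y_j=Y$ are therefore those listed.

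Let $\lambda_j=g'(y_j)\ne0$, and let $k$ be the number of positive $\lambda_j$. The rescaled timing matrix tends to the matrix given by $(Dc)_{j+1}=\lambda_j(c_{j+1}-c_j)$. Its eigenvalues solve
\begin{equation}\label{eq:char}
\prod_{j=1}^n(1-\Lambda/\lambda_j)=\chi
\end{equation}
with $\chi=1$. The root $\Lambda=0$ is simple if $\Sigma=\sum1/\lambda_j\ne0$. Let $\chi$ increase from $0$ to $1$. Initially $k$ roots lie in the right half-plane. On the imaginary axis the product has modulus at least one, with equality only at $\Lambda=0$. So no root reaches the axis, except for the root $\Lambda\sim(1-\chi)/\Sigma$ that tends to zero. The index is thus $k-1$ if $\Sigma>0$, and $k$ if $\Sigma<0$.

For equal gaps, $k$ is $0$ or $n$, which gives the stated indices. For unequal gaps, the common value of $g$ increases with $w$ and $\Sigma=dY_k/dg$. So $\Sigma$ has the sign of $Y_k'(w)$. It is nonzero, because $y(w)=\frac w2\coth\frac w2-\frac w2$ is strictly convex and the minimum of $Y_k$ is excluded.

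All limiting solutions are therefore nondegenerate. By \eqref{eq:g} and the implicit function theorem, each continues uniquely to small $\eta$ with the same index. By boundedness there are no other patterns.

For (b), follow the branch $k=1$, $Y_1'>0$, with the $n-1$ short gaps as unknowns. It extends to $Y=\infty$, where the short gaps have $y_j=0$ and $\lambda_j=-1$, and $g=g'=0$ at the long gap. There the eigenvalues are $0$, once, and $-1$. So the branch is nondegenerate and stable on the compact set $Y\in[Y',\infty]$, and the uniformity of \eqref{eq:g} gives the claim.
\end{proof}

The diagram can be read off from $Y_k(0)=n$, $Y_k'(0)=k-n/2$ and convexity. For $Y>n$ there are $2^n-1$ patterns, if cyclic relabellings are counted separately, and those with $k$ long gaps have index $k-1$. The only stable one is the \emph{cluster}, which has $n-1$ nearly equal short gaps and one long gap.

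For $n=2$ we have $Y_S=2$, so the cluster branches off where the equidistant pattern loses stability. For $n\ge3$ we have $Y_S<n$. The cluster then appears at a fold, together with a pattern of index one, and coexists with the stable equidistant pattern for $Y_S<Y<n$. In the original units, the delay $\tau_T$ at which the equidistant train destabilizes and the delay $\tau_S$ at which the cluster appears are
\begin{equation}\label{eq:thresholds}
\tau_T=\frac{n\ln(a/b)}{\gamma_G-\gamma_Q}+\frac{n+o(1)}{\gamma_G},\qquad \tau_T-\tau_S=\frac{n-Y_S+o(1)}{\gamma_G},
\end{equation}
where first $\eps\to0$ and then $\eta\to0$. The number $n-Y_S$ depends on no laser parameter. It grows like $n$, since $Y_S\le Y_1(2\ln n)=O(\ln n)$.

Part (b) also gives arbitrarily high multistability. Given $n_0$, take $\eta$ small, $\Theta\ge n_0(d_0+1)+1$, and then $\eps$ small. At the delay $\tau=\Theta/\eps$, Eq.~\eqref{eq:model} has stable clusters of $2,3,\dots,n_0$ pulses simultaneously.

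It remains to locate the resonance. The equidistant solution is obtained from Theorem~\ref{th:red}(a) with one pulse and period $T/n$, since it then also solves \eqref{eq:profile} with period $T$. In particular, it exists throughout the transition.

\begin{theorem}\label{th:res}
In the setting of Theorem~\ref{th:diagram}, let $A\le B$, and take first $\eta$ and then $\eps$ small. Follow the equidistant solution as its gap $d=\eps T/n$ increases through $|d-d_0-1|\le1/2$. The first nontrivial multipliers over its minimal period $T/n$ that reach the unit circle are $-1$ for $n=2$, and
\[
\exp\Bigl[\pm i\Bigl(\frac{2\pi}{n}-\eps\Omega_n+o(\eps)\Bigr)\Bigr]
\]
for $n\ge3$. Here $\Omega_n\sim(2h_2/n)\sin(2\pi/n)$ as $\eta\to0$, and $h_2$ is positive and of order $e^{-2d_0}$.
\end{theorem}

\begin{proof}
Choose equally spaced centres and cuts. The bordered problem of Step 4 is then invariant under a shift by $T/n$. For $z=\mu^{-n}$, the vector $c_j=\mu^j$ is therefore an eigenvector of $E(z)$, and its eigenvalue vanishes exactly when $\mu$ is a multiplier over $T/n$. By \eqref{eq:E} and Rouch\'e's theorem there is one such multiplier near each $n$th root of unity:
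\begin{equation}\label{eq:muk}
\mu_k=e^{2\pi ik/n}\bigl[1+\eps\Lambda_k/n+o(\eps)\bigr].
\end{equation}
The trivial multiplier is $\mu_0$. By Theorem~\ref{th:red}(b), all multipliers other than the $\mu_k$ lie inside the unit circle.

We next determine the sign of $h_2$. In the given range of $d$ we have $e^{-\Gamma d}=e^{-d}[\diag(1,a/b)+O(\eta)]$. With $P=\partial x^+/\partial x$ at $\bar x$, Eq.~\eqref{eq:Lam} gives
\[
h_2=e^{-2d}\Bigl[\frac{a\Delta_G}{\alpha_Q}\Bigl(-\frac1{\Delta_G},\frac1{\Delta_Q}\Bigr)\cdot P\binom{\alpha_Q}{\alpha_G}+O(\eta)\Bigr],\qquad
P=e^{-SU}\Bigl[1-\frac{S\bar x\,m(U)^{\mathsf T}}{|f'(U)|}\Bigr].
\]
We have $|f'(U)|=\delta+\Delta_G-\Delta_Q$, and the first identity in \eqref{eq:ident} reads $\sigma B\alpha_Q-A\alpha_G=\delta\av1$. Substituting both yields
\[
P\binom{\alpha_Q}{\alpha_G}=-\frac{\delta\,e^{-(1+\sigma)U}}{|f'(U)|}\binom{\av{e^{\sigma(U-\phi)}-1}/\sigma}{\av{e^{U-\phi}-1}} .
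\]
Since $\sigma>1$, the upper entry of the last vector exceeds the lower one, which is positive. Also $\Delta_G<\Delta_Q$, because $A\le B$. Hence $e^{2d}h_2$ has a positive limit.

By \eqref{eq:Lam}, the bracket in \eqref{eq:ReLam} is $h'(d)+O(e^{-2d_0})$, and its derivative is $h''(d)+O(e^{-2d_0})$. Here $h''$ is positive and of order $\eta e^{-d_0}$. So for each $k\ne0$ the bracket increases through a single zero, at $d=d_0+1+o(1)$. Since $h_2>0$, it is strictly largest for $k=\pm1$, and these modes become unstable first.

At their zero, $h_1=-(1+2\cos\vartheta)h_2+O(e^{-3d_0})$ with $\vartheta=2\pi/n$. Then \eqref{eq:Lam} gives $\Lambda_1=-2ih_2\sin\vartheta+O(e^{-3d_0})$, and \eqref{eq:muk} proves the claim for $n\ge3$. For $n=2$ the multiplier near $-1$ is unique, hence real.
\end{proof}

\paragraph*{Discussion and conclusions}

We have proved that the Yamada equations with delayed feedback sustain stable non-equidistant trains of any number of pulses. The analysis accounts for the main observations of \cite{Source}: the role of the faster gain, period doubling for two pulses, bistability for three or more, and critical multipliers that narrowly miss $e^{\pm2\pi i/n}$. It also explains why the timing changes so much more than the amplitude. The gaps of a cluster differ by order $1/\gamma_G$, while the relative differences of its pulse energies are $O(e^{-d_0})$. Two further predictions could be tested: the width \eqref{eq:thresholds} of the bistable range, and the instability of well-separated patterns with more than one cluster.

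Several of the ideas have precedents. The equality of latencies was used qualitatively in \cite{Equal}, and equations for the distances between pulses are classical in extended media \cite{Elphick}. The splitting into emission and recovery stages, and the competition between gain and absorber tails, were treated asymptotically for mode-locked lasers \cite{VT,Nizette}. Simultaneous instabilities of many modes, and trains with two distinct intervals, occur in oscillators with pulsed delayed feedback \cite{Klinshov}. Our gluing argument is a version of Lin's method \cite{HVL,Sandstede}, and pulses were built from the fronts of \cite{MP} in a lattice model in \cite{HS}. What is new here is the rigorous reduction of \eqref{eq:model}, the inequalities $a>b$ and $h_2>0$, which need no knowledge of the pulse shape, and the resulting diagram for every $n$.

The results have limits. We give no explicit bounds on $\eps$ and $\eta$, so we do not certify the computations at $\gamma_G=0.01$ and $\gamma_G/\gamma_Q=1.8$, the values that \cite{Tongues} quotes for \cite{Source}. The classification concerns limiting patterns with well-separated pulses and does not exclude other attractors. The fold is established for the limiting equations, and we do not analyse the invariant tori or the dynamics in small neighbourhoods of the thresholds. Theorem~\ref{th:red} itself requires neither large gaps nor similar rates, so it can be used to study denser trains from the single function $\rho(G,Q)$.

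\begin{thebibliography}{99}
\bibitem{Garbin} B. Garbin, J. Javaloyes, G. Tissoni, and S. Barland, Nat. Commun. \textbf{6}, 5915 (2015).
\bibitem{Romeira} B. Romeira, R. Av\'o, J. M. L. Figueiredo, S. Barland, and J. Javaloyes, Sci. Rep. \textbf{6}, 19510 (2016).
\bibitem{Wedgwood} K. C. A. Wedgwood \emph{et al.}, J. R. Soc. Interface \textbf{18}, 20210029 (2021).
\bibitem{Equal} S. Terrien \emph{et al.}, Phys. Rev. Research \textbf{2}, 023012 (2020).
\bibitem{Source} S. Terrien, V. A. Pammi, B. Krauskopf, N. G. R. Broderick, and S. Barbay, Phys. Rev. E \textbf{103}, 012210 (2021); arXiv:2006.11010.
\bibitem{Tongues} S. Terrien \emph{et al.}, Chaos \textbf{33}, 023142 (2023); arXiv:2209.05304.
\bibitem{Giraldo} A. Giraldo and S. Ruschel, arXiv:2207.13547.
\bibitem{Yamada} M. Yamada, IEEE J. Quantum Electron. \textbf{29}, 1330 (1993).
\bibitem{KW} B. Krauskopf and J. J. Walker, in \emph{Nonlinear Laser Dynamics} (Wiley-VCH, 2012), pp. 161--181.
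\bibitem{Yanchuk} S. Yanchuk, S. Ruschel, J. Sieber, and M. Wolfrum, Phys. Rev. Lett. \textbf{123}, 053901 (2019).
\bibitem{Ruschel} S. Ruschel, B. Krauskopf, and N. G. R. Broderick, Chaos \textbf{30}, 093101 (2020); arXiv:2003.07929.
\bibitem{MP} J. Mallet-Paret, \emph{The global structure of traveling waves in spatially discrete dynamical systems}, J. Dyn. Differ. Equ. \textbf{11}, 49 (1999).
\bibitem{Hale} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations} (Springer, 1993), Chaps. 8 and 10.
\bibitem{Elphick} C. Elphick, E. Meron, and E. A. Spiegel, Phys. Rev. Lett. \textbf{61}, 496 (1988).
\bibitem{VT} A. G. Vladimirov and D. Turaev, Phys. Rev. A \textbf{72}, 033808 (2005).
\bibitem{Nizette} M. Nizette, D. Rachinskii, A. Vladimirov, and M. Wolfrum, Physica D \textbf{218}, 95 (2006).
\bibitem{Klinshov} V. Klinshov, L. L\"ucken, D. Shchapin, V. Nekorkin, and S. Yanchuk, Phys. Rev. Lett. \textbf{114}, 178103 (2015).
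\bibitem{HVL} H. J. Hupkes and S. M. Verduyn Lunel, Indiana Univ. Math. J. \textbf{58}, 2433 (2009).
\bibitem{Sandstede} B. Sandstede, Trans. Amer. Math. Soc. \textbf{350}, 429 (1998).
\bibitem{HS} H. J. Hupkes and B. Sandstede, SIAM J. Appl. Dyn. Syst. \textbf{9}, 827 (2010).
\end{thebibliography}
\end{document}
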